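\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Localization via first Chern classes]
{Localization in equivariant intersection theory via first Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the localization
theorem of Edidin and Graham \cite[Theorem 1]{E-G2}, using no more
intersection theory than is needed to state it.

Let a split torus $T$ act on a scheme $X$ of finite type over a field.
Each character of $T$ operates on the equivariant Chow groups
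$A_*^T(X)$ as the first Chern class of a line bundle. The theorem
asserts that pushforward from the fixed locus $X^T$ becomes an
isomorphism once the non-zero homogeneous polynomials in the characters
are inverted. We prove it with no hypothesis on the field or on $X$,
which may be singular, non-reduced or non-separated. The proof works
with integer coefficients and inverts only finitely many characters.

Theorems of this kind go back to Borel \cite{Borel} in equivariant
cohomology. For Chow groups, Edidin and Graham show that the higher
equivariant Chow groups of $X-X^T$ are torsion and then apply a long
exact sequence. Their argument draws on Sumihiro's theorem
\cite{Sumihiro} and on Thomason's generic slice theorem
\cite{Thomason}. The extensions to stacks in \cite{Kresch} and
\cite{AKLPR} also prolong the exact sequence of Chow groups to the left.

The simplest earlier proof we know, and the closest to ours, is due to
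Brion (\cite[Section 2.3]{Brion1}, \cite[Section 4]{Brion2}). He works
over an algebraically closed field, and takes eigenfunctions from a
cover of $X$ by invariant affine open sets. For surjectivity he uses
his presentation of $A_*^T(X)$ by invariant cycles
\cite[Theorem 2.1]{Brion1}, which rests on the theorem of
\cite{Hirschowitz} and \cite{FMSS} on actions of solvable groups. For
injectivity he intersects with the pseudo-divisor of an eigenfunction
and applies noetherian induction. Separated schemes with no invariant
affine cover are reached by a further induction with equivariant
envelopes, which exist by Sumihiro's work; see
\cite[Proposition 2.13]{Gonzales}.

We keep Brion's induction, and reduce everything else to two lemmas,
both proved directly. The first produces an eigenfunction on any variety with
a non-trivial action: for a rational function $g$, every coefficient of
the Laurent expansion of $g(tx)$ in $t$ is an eigenfunction. This
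replaces affine covers, slices and envelopes, and works over any field.
The second lemma involves no group. It says that if a line bundle $L$ is
trivial away from a closed subscheme $Z \subset X$, then $c_1(L)$ kills
both the kernel and the cokernel of $A_*(Z) \to A_*(X)$. We prove it by
gluing two copies of $X$ along $X-Z$. Injectivity and surjectivity thus
come together, without higher Chow groups and without the presentation
by invariant cycles.

Neither lemma is new as a statement. The first belongs to the classical
birational theory of solvable group actions (cf.\ \cite{Rosenlicht}), and
its proof imitates the weight decomposition of the coordinate ring of an
affine variety. The second also follows from Fulton's theory of
pseudo-divisors \cite[Chapter 2]{Fulton}, and the idea of using that
theory for injectivity is Brion's. What we add is the two direct
arguments, and the observation that the lemmas suffice for the whole
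theorem.

\section{Review of equivariant Chow groups}

Schemes are of finite type over an arbitrary field $k$ and need not be
separated. A variety is an integral scheme, and subvarieties are closed.
Chow groups have integer coefficients; they do not change when a scheme
is replaced by its reduction.

A line bundle $L$ on a scheme $X$ defines an operator
$c_1(L) \cap {} : A_m(X) \to A_{m-1}(X)$, which is zero if $L$ is
trivial. It has the following properties, for a morphism $q: Y \to X$.

\medskip

(1) If $q$ is flat of constant relative dimension, then
$$q^*(c_1(L) \cap \alpha) = c_1(q^*L) \cap q^*\alpha.$$

(2) If $q$ is proper, then
$$q_*(c_1(q^*L) \cap \beta) = c_1(L) \cap q_*\beta.$$

\noindent See \cite[Section 2.5]{Fulton}, or
\cite[Tags 02TI, 02SS, 02SU]{Stacks}, where no separation hypothesis is
made.

Let $T = \G_m^n$, with coordinates $t = (t_1, \ldots, t_n)$. We write
the character $\lambda \in \hat{T} = \Z^n$ as $t \mapsto t^\lambda$, and
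set $R_T = \Sym(\hat{T})$. Let $U = (\A^{N+1} - \{0\})^n$, with the
coordinates of $T$ scaling the $n$ factors. The principal bundle
$U \to U/T = (\PP^N)^n$ is Zariski locally trivial, so for any
$T$-scheme $X$ the mixed space $X_T = (X \times U)/T$ is a scheme. By
definition \cite{E-G},
$$A_m^T(X) = A_{m+nN}(X_T) \qquad \mbox{for any } N \geq \dim X - m.$$
If $k_\lambda$ is the one-dimensional representation of weight
$\lambda$, then $L_\lambda = (X \times U \times k_\lambda)/T$ is a line
bundle on $X_T$. The rule
$\lambda \cdot \alpha = c_1(L_\lambda) \cap \alpha$ makes $A_*^T(X)$ an
$R_T$-module, and proper equivariant pushforward is $R_T$-linear by (2).

If $T$ acts trivially on $F$, then $F_T = F \times (\PP^N)^n$. By the
projective bundle formula \cite[Tag 02TX]{Stacks}, the Chow group of
this product is
$A_*(F) \otimes \Z[h_1, \ldots, h_n]/(h_1^{N+1}, \ldots, h_n^{N+1})$,
where $h_1, \ldots, h_n$ are the hyperplane classes. Up to sign these
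are the classes of the coordinate characters. Letting $N$ grow, we get
$$A_*^T(F) = A_*(F) \otimes R_T.$$

A point $x \in X$ is fixed if its stabilizer is all of $T_{k(x)}$. The
fixed points form a closed set $X^T$ (the proof of Proposition
\ref{integral} shows this again), which we give the reduced structure.
Finally, $T \times Y$ is reduced or irreducible whenever $Y$ is. Hence
the irreducible components of $X$ and the complements of invariant open
sets, with their reduced structures, are invariant subschemes.

\section{Localization}

We now prove the two lemmas and deduce the theorem from them.

\begin{lemma} \label{eigen}
Suppose $T$ acts non-trivially on a variety $Y$. Then there are a
non-empty invariant open set $W \subset Y$, a character
$\lambda \neq 0$, and a unit $f$ on $W$ such that
$f(tx) = t^\lambda f(x)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{eigen}]
Let $a, p: T \times Y \to Y$ be the action and the projection. Both are
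flat and surjective. Put $K = k(Y)$, so that $k(T \times Y) = K(t)$, and
for $g \in K$ write $g(tx)$ and $g(x)$ for $a^*g$ and $p^*g$.

There is a $g \in K$ with $g(tx) \neq g(x)$. For otherwise the locally
closed subscheme $\{a = p\}$ of the variety $T \times Y$ contains the
generic point, and so is open. Its fiber over $y \in Y$ is then an open
subgroup of the connected group $T_{k(y)}$, hence the whole group. This
gives $a = p$, contrary to hypothesis.

Expand $g(tx)$ in the field of iterated Laurent series
$K((t)) = K((t_1)) \cdots ((t_n))$, which contains $K(t)$:
$$g(tx) = \sum_{\lambda \in \Z^n} g_\lambda(x)\, t^\lambda,
\qquad g_\lambda \in K.$$
Let $s$ denote the coordinates on a second copy of $T$. The
substitutions $x \mapsto sx$ and $t \mapsto ts$, made term by term, are
field homomorphisms $K((t)) \to K(s)((t))$. On $K(t)$ they agree with
the usual substitutions in rational functions, since they do so on $K$
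and on $t_1, \ldots, t_n$. Comparing coefficients in the identity
$g(t(sx)) = g((ts)x)$, we obtain
$$g_\lambda(sx) = s^\lambda g_\lambda(x) \qquad \mbox{for all } \lambda.$$
If $g_\lambda$ vanished for every $\lambda \neq 0$, we would have
$g(tx) = g_0(x) = g_0(tx)$, so $g = g_0$ and $g(tx) = g(x)$. Thus
$f = g_\lambda$ is non-zero for some $\lambda \neq 0$.

Let $W$ be the non-empty open set of points at which $f$ is a unit. A
fraction is a unit of a local domain exactly when its numerator and
denominator generate the same ideal, and this can be tested after a
faithfully flat extension. So $a^{-1}(W)$ and $p^{-1}(W)$ are the sets
where $f(tx)$ and $f(x)$, respectively, are units. These functions
differ by the unit $t^\lambda$. Hence $a^{-1}(W) = p^{-1}(W)$, that is,
$W$ is invariant.
\end{proof}

\begin{lemma} \label{double}
Let $j: Z \hookrightarrow X$ be a closed embedding of schemes, and let
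$L$ be a line bundle on $X$ which is trivial on $W = X - Z$. Then there
is a homomorphism $\delta: A_m(X) \to A_{m-1}(Z)$ such that
$$j_*\delta(\alpha) = c_1(L) \cap \alpha, \qquad
\delta(j_*\beta) = c_1(j^*L) \cap \beta.$$
In particular, $c_1(L)$ annihilates the cokernel and the kernel of $j_*$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{double}]
Glue two copies $X'$ and $X''$ of $X$ along $W$ to form a scheme $D$.
Let $\pi: D \to X$ be the flat map which is the identity on each copy.
Then $\pi^{-1}(Z)$ is the disjoint union of two closed copies of $Z$,
with inclusions $j', j'': Z \to D$. Using a trivialization of $L$ on
$W$, glue $L$ on $X'$ to the trivial bundle on $X''$ to form a line
bundle $M$ on $D$.

The restrictions of a cycle $\gamma$ on $D$ to $X'$ and $X''$ are two
cycles on $X$ which agree on $W$. Their difference
$$d(\gamma) = \gamma|_{X'} - \gamma|_{X''}$$
is therefore a cycle on $Z$. Suppose $\gamma = \dv(g)$ for a non-zero
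rational function $g$ on a subvariety $V \subset D$. If $V$ meets $W$,
then $V \cap X'$ and $V \cap X''$ are the same subvariety of $X$, namely
the closure of $V \cap W$, and they carry the same function; so
$d(\gamma) = 0$. Otherwise $V$ lies in one of the copies of $Z$, and
$d(\gamma) = \pm \dv(g)$ is rationally equivalent to zero on $Z$. Thus
$d$ induces a map $A_*(D) \to A_*(Z)$, and clearly $d \circ j'_*$ is the
identity.

Set $\delta(\alpha) = d(c_1(M) \cap \pi^*\alpha)$. Applying (1) to the
open sets $X'$ and $X''$ gives
$$j_*\delta(\alpha) = c_1(L) \cap \alpha - c_1(\cO_X) \cap \alpha
= c_1(L) \cap \alpha.$$
Since $\pi^*j_*\beta = j'_*\beta + j''_*\beta$ and $M$ is trivial on
$X''$, property (2) gives
$$\delta(j_*\beta) = d\bigl(j'_*(c_1(j^*L) \cap \beta)\bigr)
= c_1(j^*L) \cap \beta,$$
as required.
\end{proof}

\begin{prop} \label{integral}
Let $T$ act on a scheme $X$. Then there are non-zero characters
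$\lambda_1, \ldots, \lambda_r$ whose product in $R_T$ annihilates the
kernel and the cokernel of $i_*: A_*^T(X^T) \to A_*^T(X)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{integral}]
We construct a chain of reduced invariant closed subschemes
$X_{red} = X_0 \supsetneq X_1 \supsetneq \cdots$. Suppose $T$ acts
non-trivially on some irreducible component of $X_{l-1}$. Lemma
\ref{eigen}, applied to this component, gives an invariant open set
$W_l$ and a unit $f_l$ on it of weight $\lambda_l \neq 0$. After
removing the other components from $W_l$, we may assume that it is open
in $X_{l-1}$. Put $X_l = X_{l-1} - W_l$.

Since $X$ is noetherian, the chain ends with some $X_r$, all of whose
points are fixed. No $W_l$ contains a fixed point, because at such a
point $x$ we would have $f_l(x) = t^{\lambda_l} f_l(x)$ on $T_{k(x)}$,
with $f_l(x) \neq 0$. Hence $X_r = X^T$.

The equivariant map $(x,u) \mapsto (x,u,f_l(x))$ defines a nowhere
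vanishing section of $L_{\lambda_l}$ over $(W_l)_T$. So Lemma
\ref{double} applies to the embedding $(X_l)_T \subset (X_{l-1})_T$.
Taking $N$ large enough for any two given consecutive degrees, we see
that $\lambda_l$ annihilates the kernel and the cokernel of
$A_*^T(X_l) \to A_*^T(X_{l-1})$. The map $i_*$ is the composite of these
$R_T$-linear maps, so $\lambda_1 \cdots \lambda_r$ annihilates its
kernel and cokernel.
\end{proof}

Let $\cQ$ be the ring obtained from $R_T \otimes \Q$ by inverting the
non-zero homogeneous elements of positive degree.

\begin{thm}[localization] \label{localization}
Let a split torus $T$ act on a scheme $X$ of finite type over a field.
Then
$$i_*: A_*(X^T) \otimes_{\Z} \cQ \to A_*^T(X) \otimes_{R_T} \cQ$$
is an isomorphism.
\end{thm}

\begin{proof}[Proof of Theorem \ref{localization}]
The left side is $A_*^T(X^T) \otimes_{R_T} \cQ$, since $T$ acts
trivially on $X^T$. The ring $\cQ$ is a localization of $R_T$ in which
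every non-zero character is a unit. As localization is exact, the
theorem follows from Proposition \ref{integral}.
\end{proof}

{\bf Remark.} Since $\cQ$ contains $\Q$, the statement is the same
whether the Chow groups are taken with integer coefficients or, as in
\cite{E-G2}, with rational ones.

\section{Explicit localization and an example}

The proof also describes the inverse of $i_*$. Let $\delta_l$ be the map
of Lemma \ref{double} at the $l$-th step of the chain. For
$\alpha \in A_m^T(X)$, computing on one sufficiently large mixed space,
we find
$$(i_*)^{-1}(\alpha) =
\frac{\delta_r \cdots \delta_1(\alpha)}{\lambda_1 \cdots \lambda_r}.$$
For smooth $X$, Edidin and Graham deduce from the localization theorem a
formula for the inverse in terms of normal bundles, and from that the
Bott residue formula \cite[Theorems 2 and 3]{E-G2}. Those deductions
need no change.

\medskip

{\bf Remark.} In Lemma \ref{double}, let $\sigma$ be the section of $L$
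over $W$ used for the gluing. The section $1$ of $M$ over $X''$
restricts to $\sigma$ on $W \subset X'$. Hence
$\delta[V] = [\dv(\sigma|_V)]$ for a subvariety $V \subset X$ meeting
$W$, while $\delta[V] = c_1(j^*L) \cap [V]$ for $V \subset Z$. So
$\delta$ is intersection with the pseudo-divisor $(L,Z,\sigma)$ in the
sense of \cite[Section 2.3]{Fulton}, the operation used by Brion. The
scheme $D$ is usually not separated. A reader who admits only separated
schemes can get the lemma from
\cite[Proposition 2.3 and Corollary 2.4.1]{Fulton} instead.

\subsection{A nodal cubic}
Let $X$ be the curve obtained from $\PP^1$, with coordinate $x$, by
identifying $0$ and $\infty$, and let $T = \G_m$ act by scaling. The
node is the only fixed point. Its only invariant neighborhood is $X$
itself, so $X$ has no invariant affine cover. The function
$g = x/(1-x)^2$ is regular at the node, and
$$g(tx) = xt + 2x^2t^2 + 3x^3t^3 + \cdots.$$
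The coefficient $f = x$ is no longer regular at the node, but the proof
does not require this. It is a unit of weight one on the complement $W$
of the node, so the chain has a single step, and the standard character
annihilates the kernel and the cokernel of $i_*$. The cokernel is
$A_*^T(W) = A_*^T(T) = \Z$, so some localization is necessary.

\end{document}
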